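\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\UT}{UT}
\numberwithin{equation}{section}

\title[Step-independent Freiman theorems]{Step-independent polynomial bounds in Freiman's theorem for varieties and Lie rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove analogues of the polynomial Freiman--Ruzsa and Bogolyubov conjectures in two non-commutative settings, with no dependence on step or dimension. If $X$ is an irreducible subvariety of a soluble complex algebraic group and $\dim XX\le\dim X+k$, then the closure of $X^{-1}XX^{-1}X$ contains a subgroup $H$ with $|\dim H-\dim X|\le30k$, modulo which $X$ has dimension at most $30k$. In every connected complex algebraic group, soluble or not, if $X$ has codimension $c$ then this closure contains a subgroup of codimension at most $4c$. We also prove the polynomial Freiman--Ruzsa theorem for finite subsets of nilpotent Lie rings of bounded exponent and arbitrary step, by means of a sharp Kneser-type inequality.
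\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the quantitative structure of sets that grow slowly under a non-commutative operation. For subsets $A,B$ of a group we write $AB=\{ab:a\in A,b\in B\}$ and $A^{-1}=\{a^{-1}:a\in A\}$, switching to additive notation in abelian groups.

Suppose that $A$ is a finite subset of an abelian group with $|A+A|\le K|A|$. Sanders \cite{sanders} showed that $2A-2A$ contains a coset progression of rank $O(\log^{O(1)}2K)$ and size at least $\exp(-O(\log^{O(1)}2K))|A|$. The \emph{polynomial Bogolyubov conjecture} asks, with a suitable notion of progression, for the same conclusion with both powers of the logarithm equal to $1$. The weaker \emph{polynomial Freiman--Ruzsa conjecture} asks only that $A$ be covered by $(2K)^{O(1)}$ translates of such a progression, of size comparable to $|A|$. In groups of bounded exponent this weaker statement is a theorem of Gowers, Green, Manners and Tao \cite{ggmt}.

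Tointon extended Sanders's theorem to nilpotent groups as follows. Recall that a finite symmetric set $A\ni1$ is a \emph{$K$-approximate group} if $A^2$ is covered by $K$ left translates of $A$.

\begin{theorem}[Tointon \cite{tointon}]\label{thm:tointon}
Let $A$ be a finite $K$-approximate subgroup of an $s$-step nilpotent group, and put $\ell=e^{O(s^2)}\log^{O(s)}2K$. Then there are a subgroup $H\subset A^{K^{e^{O(s)}}}$ normalised by $A$ and an ordered progression $P\subset A^\ell$ of rank at most $\ell$ with $|HP|\ge e^{-\ell}|AH|$.
\end{theorem}

One would like to improve this in three ways: to remove the dependence on $s$, to replace $\ell$ by $O(\log 2K)$, and to find the structure inside a bounded power of $A$. Dependence on the ambient group is a common feature of the subject. For example, the polynomial bounds of Eberhard, Murphy, Pyber and Szab\'o \cite{emps} for linear groups have an exponent that depends on the degree, while the uniform theorem of Breuillard, Green and Tao \cite{bgt} gives no explicit covering bound.

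We make all three improvements for \emph{algebraic} sets. An irreducible variety $X$ over $\F_p$ has about $p^{\dim X}$ points when $p$ is large, so the condition $\dim XX\le\dim X+k$ corresponds to doubling $K\approx p^k$. Bounds linear in $k$ correspond to bounds polynomial in $K$. Here and below the dimension of a constructible set means that of its Zariski closure, which we denote by a bar.

\begin{theorem}\label{thm:sol}
Let $G$ be a soluble complex algebraic group, and let $X\subset G$ be an irreducible closed subvariety with $\dim XX\le\dim X+k$. Then there is a closed connected subgroup
\[
H\subset\overline{X^{-1}XX^{-1}X}
\]
such that $|\dim H-\dim X|\le30k$ and the image of $X$ in $G/H$ has dimension at most $30k$.
\end{theorem}

The bounds do not depend on the dimension, step or derived length of $G$, and they are best possible up to the value of the constant. The containment in a fourfold product comes from the following Bogolyubov lemma, which needs no solubility.

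\begin{theorem}\label{thm:bog}
Let $G$ be a connected complex algebraic group, and let $X\subset G$ be an irreducible closed subvariety of codimension $c$. Then $\overline{X^{-1}XX^{-1}X}$ contains a closed connected subgroup $H$ of codimension at most $4c$. Moreover, some coset $gH$ meets $X$ in a set of dimension at least $\dim G-4c$.
\end{theorem}

The closest earlier result that we know of is the polynomial Bogolyubov theorem of Evra, Kindler and Lifshitz \cite{ekl}. It applies to arbitrary dense subsets, but in the particular groups $\mathrm{SL}_n(\F_q)$.

For finite nilpotent groups we obtain the following, in which $\UT_N$ is the group of upper unitriangular $N\times N$ matrices. The exponents of $K$ are absolute.

\begin{corollary}\label{cor:finite}
For every $M$ there is $C_M$ with the following property. Let $p$ be prime and $N\le M$, and let $X\subset\UT_N$ be a geometrically irreducible subvariety defined over $\F_p$ by at most $M$ polynomials of degree at most $M$. If $A=X(\F_p)$ is non-empty and $|A^2|\le K|A|$, then $A$ is covered by at most $C_MK^4$ left cosets of a subgroup of size at most $C_MK|A|$.
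\end{corollary}

Our second setting allows \emph{arbitrary} finite sets, but replaces the group by a Lie ring. We write $[A,B]=\{[a,b]:a\in A,b\in B\}$. Sets that are almost closed under addition and bracket arise as logarithms of nilpotent approximate groups in the work of Fisher, Katz and Peng \cite{fkp} and of Breuillard and Green \cite{bg}, where the bounds depend on the step.

\begin{theorem}\label{thm:lie}
Let $L$ be a nilpotent Lie ring with $mL=0$. Let $A\subset L$ be a finite non-empty set with $|A+A|\le K|A|$ and $|A+[A,A]|\le K|A|$. Then $A$ is covered by at most $(2K)^{O_m(1)}$ additive cosets of a Lie subring of size at most $|A|$. The implied constant does not depend on the step.
\end{theorem}

When the bracket is zero this is the theorem of \cite{ggmt}, which we use in the proof. Related work includes Dona's sum-bracket theorem for simple Lie algebras \cite{dona} and the ineffective structure theorem of Krupi\'nski and Machado for associative approximate rings \cite{km}.

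Theorems \ref{thm:sol} and \ref{thm:lie} have a common source. For an additive subgroup $W$ of a Lie ring, let $W^+$ be the additive subgroup generated by $W$ and $[W,W]$. We write $|W:U|$ for the index of $U$ in $W$.

\begin{theorem}\label{thm:kneser}
Let $W$ be a finite additive subgroup of a nilpotent Lie ring. Then there is a Lie subring $H\subset W^+$ with
\[
|W:W\cap H|\le|W^+:W|.
\]
Similarly, if $W$ is a finite-dimensional subspace of a nilpotent Lie algebra over any field, there is a subalgebra $H\subset W^+$ with $\dim W/(W\cap H)\le\dim W^+/W$.
\end{theorem}

In particular $\dim W^+\ge2\dim W-\dim H$, which has the form of Kneser's inequality. Inequalities of this kind in division rings and associative algebras are due to Eliahou and Lecouvey \cite{el} and Beck and Lecouvey \cite{bl}, among others. Our proof is different. It uses stabilisers of linear functionals, as in Kirillov's orbit method \cite{kirillov}, and loses nothing as the step increases.

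\bigskip\noindent\textsc{Applications to other groups.}
In Section \ref{sec:general} we show that Theorem \ref{thm:sol} holds in every complex algebraic group with $30k$ replaced by $80k^2$.

\bigskip\noindent\textsc{What is not proved.}
We do not obtain polynomial, step-independent bounds for arbitrary finite approximate subgroups of nilpotent groups, even in bounded exponent. In both of our settings an additive subgroup of a Lie ring is available before commutators have to be considered, and we have found no substitute for it in general. Nor do we know whether the bound $80k^2$ can be made linear.

\section{Standard tools}\label{sec:tools}

We begin with the combinatorial results needed for Theorem \ref{thm:lie}.

\begin{theorem}[Gowers--Green--Manners--Tao \cite{ggmt}]\label{thm:pfr}
Let $G$ be an abelian group with $mG=0$, and let $A\subset G$ be finite and non-empty with $|A+A|\le K|A|$. Then $A$ is covered by $(2K)^{O(m^3)}$ cosets of a subgroup of size at most $|A|$.
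\end{theorem}

We also use Ruzsa's covering lemma: if $|A+B|\le K|A|$ then $B$ is covered by at most $K$ translates of $A-A$.

The next result is due to Adiprasito, Kazhdan and Ziegler \cite{akz} and to Cohen and Moshkovitz \cite{cm}. The form below follows from \cite[Theorem 1.1]{lampert}.

\begin{theorem}\label{thm:slice}
Let $\beta:U\times V\to Y$ be a bilinear map of finite-dimensional $\F_p$-spaces that vanishes on a proportion $p^{-r}$ of $U\times V$. Then there are subspaces $U'\le U$, $V'\le V$ and $S\le Y$ with $\beta(U',V')\subset S$ and $\codim U'+\codim V'+\dim S=O(r+1)$.
\end{theorem}

\begin{lemma}\label{lem:slice}
Let $U,V$ be finite abelian groups, let $Y$ be an abelian group with $mY=0$, and let $\beta:U\times V\to Y$ be biadditive. Suppose that $\beta$ takes some value on a proportion at least $1/N$ of $U\times V$. Then there are subgroups $U'\le U$, $V'\le V$ and $S\le Y$ with $\beta(U',V')\subset S$ such that $|U:U'|$, $|V:V'|$ and $|S|$ are at most $(2N)^{O_m(1)}$.
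\end{lemma}

\begin{proof}
We may assume that $Y$ is finite. For fixed $u$ the map $\beta(u,\cdot)$ is a homomorphism, so no value is more likely than $0$, and the probability of $0$ does not decrease if $V$ is replaced by a subgroup. The same holds with $U$ and $V$ exchanged.

We induct on $m$, the case $m=1$ being trivial. Let $p$ be a prime dividing $m$, and apply Theorem \ref{thm:slice} to the induced map $U/pU\times V/pV\to Y/pY$. This gives subgroups $U_1,V_1$ of index $(2N)^{O_m(1)}$, and a subgroup $S_1\le Y$ with $O(\log2N)$ generators, such that $\beta(U_1,V_1)\subset S_1+pY$. Note that $|S_1|\le(2N)^{O_m(1)}$. The induced map $U_1\times V_1\to(S_1+pY)/S_1$ vanishes with probability at least $1/N$, and its target is annihilated by $m/p$. The induction hypothesis now applies to this map.
\end{proof}

On the geometric side we use generic smoothness, the theorem on dimensions of fibres, and the Lang--Weil estimates. We also use the fact that an irreducible subvariety containing the identity generates a closed connected subgroup. To pass from Lie subalgebras to algebraic subgroups we need the following theorem.

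\begin{theorem}[Ax {\cite[Theorem 1]{ax}}]\label{thm:ax}
Let $\mathcal H$ be a connected analytic subgroup of a complex algebraic group. Let $S\subset\mathcal H$ be an irreducible germ of an analytic subvariety, and let $V$ be its Zariski closure. Then $V$ and $\mathcal H$ lie in an analytic subgroup of dimension at most $\dim\mathcal H+\dim V-\dim S$.
\end{theorem}

Finally, let $\xi$ be a homomorphism from the additive group of a Lie ring $L$ to an abelian group, and put
\[
L_\xi=\{x\in L:\xi([x,y])=0\text{ for all }y\in L\}.
\]
By the Jacobi identity $L_\xi$ is a Lie subring. The alternating form $\xi([x,y])$ is non-degenerate on the additive quotient $L/L_\xi$. Thus, if $L$ is finite and $\xi$ takes values in $\Q/\Z$, an isotropic subgroup of $L/L_\xi$ has size at most $|L/L_\xi|^{1/2}$. If $L$ is a finite-dimensional Lie algebra and $\xi$ is a linear functional, an isotropic subspace has at most half the dimension.

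\section{A Kneser inequality for Lie rings}\label{sec:kneser}

The proof of Theorem \ref{thm:kneser} passes repeatedly to subrings. The following lemma shows that the growth of $W$ is used up in the process.

\begin{lemma}\label{lem:split}
Let $L'$ be a subring of a finite Lie ring $L$, and let $\pi:L\to L/L'$ be the additive quotient map. Let $W$ be an additive subgroup of $L$, and put $W'=W\cap L'$. Then
\[
|W'^+:W'|\cdot|\pi(W^+):\pi(W)|\le|W^+:W|.
\]
The corresponding inequality for dimensions holds in finite-dimensional Lie algebras.
\end{lemma}

\begin{proof}
We have $W'^+\subset W^+\cap L'$ and $|W^+:W|=|W^+\cap L':W'|\cdot|\pi(W^+):\pi(W)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kneser}]
By nilpotency $W$ generates a finite subring, so we may assume that the ambient ring $L$ is finite and induct on $|L|$. If $W^+=L$ we take $H=L$, so assume that $W^+\ne L$. We claim that there is a proper subring $L'$ for which, in the notation of Lemma \ref{lem:split},
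\begin{equation}\label{eq:piece}
|\pi(W)|\le|\pi(W^+):\pi(W)|.
\end{equation}

Let $L=L_1\supset L_2\supset\cdots$ be the lower central series, and let $i$ be maximal such that $W^++L_i=L$. Choose a non-zero homomorphism $\xi:L\to\Q/\Z$ that vanishes on $W^++L_{i+1}$. If $L_\xi=L$, then $\ker\xi$ is a proper subring containing $W^+$, and \eqref{eq:piece} holds with $L'=\ker\xi$.

Otherwise take $L'=L_\xi$. Since $[L_i,L]\subset L_{i+1}$ we have $L_i\subset L_\xi$, and so $\pi(W^+)=L/L_\xi$. Since $\xi$ vanishes on $[W,W]$, the subgroup $\pi(W)$ is isotropic. Hence $|\pi(W)|^2\le|\pi(W^+)|$, which is \eqref{eq:piece}.

Now apply the induction hypothesis to $W'=W\cap L'$ in $L'$. This gives a subring $H\subset W'^+\subset W^+$ with $|W':W'\cap H|\le|W'^+:W'|$. By \eqref{eq:piece} and Lemma \ref{lem:split},
\[
|W:W\cap H|=|\pi(W)|\cdot|W':W'\cap H|\le|W^+:W|.
\]
The proof over a field is the same, with linear functionals in place of characters.
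\end{proof}

The inequality is sharp. For instance, equality is forced when $W$ is spanned by the generators of the free $3$-step nilpotent Lie algebra of rank $2$ over $\F_p$. In the soluble case we lose a factor of $2$.

\begin{prop}\label{prop:sol}
Let $W$ be a subspace of a finite-dimensional soluble complex Lie algebra $L$. Then there is a subalgebra $H\subset W^+$ with $\dim W/(W\cap H)\le2\dim W^+/W$.
\end{prop}

\begin{proof}
By the same induction it suffices, when $W^+\ne L$, to find a proper subalgebra $L'$ with
\[
\dim\pi(W)\le2\bigl(\dim\pi(W^+)-\dim\pi(W)\bigr).
\]
By Lie's theorem $L$ has a complete flag of ideals. One of these ideals, say $I$, is such that $W^++I$ is a hyperplane, say $\ker\xi$. If $\ker\xi$ is a subalgebra we take it as $L'$.

Suppose that it is not. We take $L'=L_\xi$, which has codimension $2d\ge2$. Since $I$ is an ideal contained in $\ker\xi$, we have $I\subset L_\xi$, and so $\dim\pi(W^+)\ge2d-1$. As before, $\dim\pi(W)\le d$. This gives the required inequality unless $d=1$ and $\dim\pi(W^+)=1$. In that case $W^++L_\xi$ is a hyperplane containing $W^++I$, so it equals $\ker\xi$. Then $\ker\xi/L_\xi$ is a line, and hence isotropic. This says that $\ker\xi$ is a subalgebra, contrary to assumption.
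\end{proof}

\begin{remark}
Nothing like Theorem \ref{thm:kneser} holds for general nilpotent bilinear products. Let $q$ be a power of $2$, and define a product on $\F_q^{2s}$ by $(xy)_1=0$ and $(xy)_{i+1}=x_iy_i$. If $W$ is the span of the first $s$ coordinates then $|W^+:W|=q$.

Given a subring $H$, let $H_i$ be the set of $i$th coordinates of those elements of $H$ whose earlier coordinates vanish. Then $H_iH_i\subset H_{i+1}$. By non-degeneracy of the trace form, $|H_i|>q^{1/2}$ forces $H_{i+1}=\F_q$. Hence either $|W:W\cap H|\ge q^{s/2}$ or $|H:W\cap H|\ge q^s$.
\end{remark}

\section{A Bogolyubov lemma for varieties}\label{sec:bog}

In this section we prove Theorem \ref{thm:bog}. For vector groups the argument below amounts to Terracini's lemma together with the linearity of contact loci (see \cite{zak}). The extra difficulty in a non-commutative group is that covectors are moved by the coadjoint action. We deal with this by the isotropy argument of Section \ref{sec:kneser}.

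Let $G$ be connected, with Lie algebra $\g$. For $\xi\in\g^*$ and $g\in G$ write $\xi^g=\xi\circ\Ad(g)$. We say that $\xi$ is \emph{conormal} to a subvariety $Z$ at a smooth point $z$ if $\xi$ vanishes on $(T_zZ)z^{-1}$. We identify $T^*G$ with $G\times\g^*$ by right translation. The pairs $(z,\xi)$ with $\xi$ conormal to $Z$ at $z$ then form the conormal bundle of $Z$, which is a Lagrangian submanifold of $T^*G$.

\begin{lemma}\label{lem:contact}
Let $Z\subset G$ be an irreducible closed subvariety with conormal bundle $\Lambda$. Let $M$ be the closure of $\{\xi^g:(z,\xi)\in\Lambda,\ g\in G\}$, and put $m=\dim M$. Then there is a dense open set $\Lambda^0\subset\Lambda$ with the following property. For each $(z,\xi)\in\Lambda^0$ there is a closed connected subgroup $H$ of codimension $m$ such that $Hz$ contains every $z'$ sufficiently close to $z$ for which $(z',\xi)\in\Lambda$ and $\xi^{z'}=\xi^z$.
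\end{lemma}

\begin{proof}
Left and right multiplication give a Hamiltonian action of $G\times G$ on $T^*G$. Up to signs, its moment map is $\mu(z,\xi)=(\xi,\xi^z)$. Let $O$ denote the tangent space to the orbit at a given point, and let $\perp$ denote the symplectic orthogonal. Then $\ker d\mu=O^\perp$.

The orbits that meet $\Lambda$ sweep out a dense subset of $G\times M$. By generic smoothness and equivariance there is therefore a dense open set $\Lambda^0$ at each point $(z,\xi)$ of which $\xi$ is a smooth point of $M$ and $T\Lambda+O=T(G\times M)$. Since $\Lambda$ is Lagrangian, at such a point we have
\[
T\Lambda\cap\ker d\mu=(T\Lambda+O)^\perp=T(G\times M)^\perp.
\]
The right-hand side is spanned by the Hamiltonian vectors of the functions $(z,\xi)\mapsto f(\xi)$ with $f$ vanishing on $M$. These are the vectors generated by left multiplication by elements of
\[
\h=\{u\in\g:u\text{ annihilates }T_\xi M\}.
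\]
Note that $\h$ depends only on $\xi$ and has codimension $m$.

It follows that $\mu$ has constant rank on $\Lambda^0$. Its fibre through $(z,\xi)$ has the form $C\times\{\xi\}$, where $C\subset G$ is a smooth locally closed subvariety with $T_{z'}C=\h z'$ for all $z'\in C$. A right-invariant distribution with an integral manifold of full dimension is integrable. Thus $\h$ is the Lie algebra of a connected analytic subgroup $\mathcal H$, and $C$ agrees near $z$ with a small neighbourhood of $z$ in $\mathcal Hz$. The Zariski closure $H$ of $\mathcal H$ is therefore contained in $\overline Cz^{-1}$. So $H$ has dimension $\dim\h$, and is the required subgroup.
\end{proof}

\begin{prop}\label{prop:spread}
Let $Y\subset G$ be an irreducible closed subvariety. Suppose that
\begin{equation}\label{eq:spread}
\dim(Y\cap gH)\le\dim Y-\tfrac34\codim H
\end{equation}
whenever $H$ is a closed connected subgroup and $gH$ meets $Y$. Then $Y^{-1}YY^{-1}Y$ is dense in $G$.
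\end{prop}

\begin{proof}
Put $Y_1=Y_3=Y^{-1}$ and $Y_2=Y_4=Y$. Each $Y_i$ satisfies \eqref{eq:spread}, for right cosets as well as left ones. Suppose that $Z=\overline{Y_1Y_2Y_3Y_4}$ has codimension $\delta\ge1$, and let $\Lambda$, $\Lambda^0$, $M$ and $m$ be as in Lemma \ref{lem:contact}.

Let $\Omega\subset Y_1\times\cdots\times Y_4$ be the dense open set of quadruples of smooth points whose product $z$ is a smooth point of $Z$, and at which multiplication is a submersion onto $Z$. Let $\mathcal I$ be the set of tuples $(\xi,y_1,\ldots,y_4)$ such that $(y_1,\ldots,y_4)\in\Omega$ and $\xi$ is conormal to $Z$ at $z$. This is a vector bundle of rank $\delta$ over $\Omega$, and it maps dominantly to $\Lambda$.

Write $\xi_0=\xi$ and $\xi_i=\xi_{i-1}^{\,y_i}$. Over $\Omega$, the space $(T_zZ)z^{-1}$ is the sum of the four spaces $\Ad(y_1\cdots y_{i-1})\bigl((T_{y_i}Y_i)y_i^{-1}\bigr)$. Hence
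\begin{equation}\label{eq:terracini}
\xi\text{ is conormal to }Z\text{ at }z\iff\xi_{i-1}\text{ is conormal to }Y_i\text{ at }y_i\text{ for }i=1,\ldots,4.
\end{equation}

For $0\le i\le4$, let $\mathcal I_i$ be the closure of the projection of $\mathcal I$ to the coordinates $(\xi,y_1,\ldots,y_i)$. Define $c_i$ by $\dim\mathcal I_i-\dim\mathcal I_{i-1}=\dim Y_i-c_i$. Since $\mathcal I_0\subset M$, we have
\[
c_1+\cdots+c_4=\dim\mathcal I_0-\delta<m.
\]
Fix $i$ with $c_i<m/4$. Fix also a point of $\mathcal I$ with $(z,\xi)\in\Lambda^0$, and put $\eta=\xi_{i-1}$. Taking a component of the fibre of $\mathcal I_i\to\mathcal I_{i-1}$ through this point, we obtain an irreducible locally closed set $F\ni y_i$ of smooth points of $Y_i$. It has dimension at least $\dim Y_i-c_i$, and $\eta$ is conormal to $Y_i$ at every point of $F$.

The right-invariant $1$-form defined by $\eta$ vanishes on $F$, and hence so does its exterior derivative. Thus $(T_yF)y^{-1}$ is isotropic for the form $\eta([\cdot,\cdot])$ at each smooth point $y$ of $F$. The map $y\mapsto\eta^y$ on $F$ therefore has rank at most $\frac12\codim\g_\eta$. This is at most $m/2$, since the coadjoint orbit of $\eta$ lies in $M$. Let $F'$ be a component through $y_i$ of the fibre of this map. Then
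\[
\dim F'\ge\dim Y_i-c_i-\tfrac12m>\dim Y_i-\tfrac34m.
\]

Now replace $y_i$ by a nearby point $y'\in F'$, keeping $\xi$ and the other $y_j$ fixed. The new quadruple still lies in $\Omega$, and none of $\xi_0,\ldots,\xi_4$ changes. By \eqref{eq:terracini}, $\xi$ is conormal to $Z$ at the new product $z'$, and we have $\xi^{z'}=\xi_4=\xi^z$. Lemma \ref{lem:contact} therefore gives $z'\in Hz$, where $H$ has codimension $m$ and does not depend on $y'$. With $a=y_1\cdots y_{i-1}$, this says that $y'\in(a^{-1}Ha)y_i$. Since $F'$ is irreducible, the whole of $F'$ lies in this coset. This contradicts \eqref{eq:spread}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bog}]
We use a density increment. Consider all triples consisting of a closed connected subgroup $H$, an element $g\in G$, and an irreducible closed subvariety $Y\subset H\cap g^{-1}X$. Choose one that maximises $\dim Y-\frac34\dim H$. Comparing with the triple $(G,1,X)$ gives
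\[
\tfrac14\dim Y\ge\dim Y-\tfrac34\dim H\ge\tfrac14\dim G-c,
\]
so $\dim H\ge\dim Y\ge\dim G-4c$. By maximality, $Y$ satisfies \eqref{eq:spread} as a subvariety of $H$. Proposition \ref{prop:spread} now gives $H=\overline{Y^{-1}YY^{-1}Y}\subset\overline{X^{-1}XX^{-1}X}$.
\end{proof}

\section{Proofs of the Freiman theorems}\label{sec:freiman}

In each of our two settings we find an additive subgroup that is almost closed under the bracket, and then apply Section \ref{sec:kneser}. We start with Lie rings.

\begin{proof}[Proof of Theorem \ref{thm:lie}]
Call a quantity \emph{small} if it is at most $(2K)^{O_m(1)}$. By Theorem \ref{thm:pfr}, $A$ is covered by a small number of cosets of an additive subgroup $W$ with $|W|\le|A|$. In particular, if $B=(A-A)\cap W$ then $|W|/|B|$ is small.

By Ruzsa's covering lemma, $[A,A]$ is covered by a small number of cosets of $W$. Hence so is $[B,B]\subset2[A,A]-2[A,A]$. The bracket therefore induces a biadditive map $W\times W\to L/W$ that takes some value with probability at least $(2K)^{-O_m(1)}$. Apply Lemma \ref{lem:slice} to this map, and let $U=U'\cap V'$. Then $|W:U|$ and $|U^+|/|W|$ are small, and hence so is $|U^+:U|$.

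Theorem \ref{thm:kneser} gives a subring $H\subset U^+$ with $|U:U\cap H|$ small. Thus $A$ is covered by a small number of cosets of $H$, and $|H|/|A|$ is small. Finally, every non-zero finite nilpotent Lie ring annihilated by $m$ has an ideal of prime index at most $m$. We may therefore pass to a subring of $H$ of small index and of size at most $|A|$.
\end{proof}

For varieties the additive subgroup comes from tangent spaces. Given a smooth point $x$ of $X\subset G$, write $\Theta_x=x^{-1}T_xX\subset\g$.

\begin{prop}\label{prop:tangent}
Let $X$ be an irreducible closed subvariety of dimension $n$ in a complex algebraic group $G$, and suppose that $\dim XX\le n+k$. Then $\dim XX^{-1}\le n+2k$. Moreover, there is a subspace $U\subset\g$ such that
\[
\dim U\ge n-k,\qquad\dim U^+\le n+k,\qquad\dim U/(U\cap\Theta_x)\le k
\]
for every smooth point $x\in X$. If $G$ and $X$ are defined over a subfield $F$ of $\C$ and $X(F)$ is dense in $X$, then $U$ may be taken to be defined over $F$.
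\end{prop}

\begin{proof}
Fix a smooth point $y\in X$ and put $W=(T_yX)y^{-1}$. The differential of multiplication at $(x,y)$ has image $x(\Theta_x+W)y$, so
\begin{equation}\label{eq:close}
\dim(\Theta_x+W)\le n+k\qquad\text{and}\qquad\dim(\Theta_x\cap W)\ge n-k
\end{equation}
for every smooth point $x$. The differential of $(x,x')\mapsto xx'^{-1}$ has rank $\dim(\Theta_x+\Theta_{x'})$, which is at most $n+2k$ by \eqref{eq:close}. This proves the first assertion.

Choose a smooth point $x_0$ at which $\dim(\Theta_x\cap W)$ is minimal, and put $U=\Theta_{x_0}\cap W$. Let $\theta$ be the restriction to $X$ of the left Maurer--Cartan form. Near $x_0$, the tangent vectors $u$ with $\theta(u)\in W$ form a subbundle of $TX$. For local sections $u,v$ of this subbundle, the Maurer--Cartan equation reads
\[
[\theta(u),\theta(v)]=\theta([u,v])-u\,\theta(v)+v\,\theta(u).
\]
At $x_0$ the first term on the right lies in $\Theta_{x_0}$. The other two are derivatives of $W$-valued functions, so they lie in $W$. Hence $U^+\subset\Theta_{x_0}+W$, and all three inequalities follow from \eqref{eq:close}. For the last assertion, choose $y$ and $x_0$ in $X(F)$.
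\end{proof}

\begin{prop}\label{prop:integrate}
In the situation of Proposition \ref{prop:tangent}, suppose that $\h\subset U^+$ is a subalgebra with $\dim U/(U\cap\h)\le b$, and put $c=2k+b$. Then
\begin{equation}\label{eq:leaf}
\dim(\Theta_x\cap\h)\ge n-c
\end{equation}
for every smooth point $x\in X$. Moreover, there is a closed connected subgroup $H\subset\overline{X^{-1}XX^{-1}X}$ such that
\[
n-4c-3k\le\dim H\le n+c+k,
\]
and such that the image of $X$ in $G/H$ has dimension at most $4c+5k$.
\end{prop}

\begin{proof}
The inequality \eqref{eq:leaf} is immediate from Proposition \ref{prop:tangent}. Let $\mathcal H$ be the connected analytic subgroup with Lie algebra $\h$, and choose a smooth point $x$ at which $\dim(\Theta_x\cap\h)$ is minimal. Near $x$, the left cosets of $\mathcal H$ define a foliation of $G$, and the projection to a transversal has constant rank on $X$. There is therefore a connected complex submanifold $S\subset\mathcal H$, containing the identity, with $xS\subset X$ and $\dim S\ge n-c$.

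Let $V\subset x^{-1}X$ be the Zariski closure of $S$, and let $H_0$ be the closed connected subgroup generated by $V$. It is contained in the analytic subgroup given by Theorem \ref{thm:ax}, so
\[
\dim H_0-\dim V\le\dim\h-\dim S\le c+k.
\]
In particular $\dim H_0\le n+c+k$.

Apply Theorem \ref{thm:bog} to $V\subset H_0$. We obtain a closed connected subgroup $H\le H_0$ contained in $\overline{X^{-1}XX^{-1}X}$. We also obtain an element $g$ and an irreducible variety $Y\subset H\cap g^{-1}X$ with
\[
\dim Y\ge\dim V-3(\dim H_0-\dim V)\ge n-4c-3k.
\]
This gives the bounds on $\dim H$.

Finally, let $\pi:G\to G/H$ be the quotient map. It maps $XY^{-1}$ onto $\pi(X)$, and each fibre of $XY^{-1}\to\pi(X)$ contains a translate of $Y^{-1}$. Since $XY^{-1}\subset XX^{-1}g$, we conclude that
\[
\dim\pi(X)\le\dim XX^{-1}-\dim Y\le4c+5k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sol}]
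The subspace $U$ of Proposition \ref{prop:tangent} satisfies $\dim U^+/U\le2k$. By Proposition \ref{prop:sol} we may apply Proposition \ref{prop:integrate} with $b=4k$, and hence $c=6k$. This gives $\dim X-27k\le\dim H\le\dim X+7k$, and the image of $X$ in $G/H$ has dimension at most $29k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Suppose that the corollary fails for some $M$, and take a sequence of counterexamples to larger and larger values of $C_M$. Then $p\to\infty$, since for bounded $p$ the trivial subgroup suffices. We may assume that $N$ is constant.

Passing to an ultraproduct gives a geometrically irreducible variety $X\subset\UT_N$ over a field $F$ of characteristic zero, which we embed in $\C$. By the Lang--Weil estimates $X(F)$ is dense in $X$. Put $n=\dim X$ and $k=\dim XX-n$.

Take $U$ as in Proposition \ref{prop:tangent}, defined over $F$, and apply Theorem \ref{thm:kneser} over $F$. This gives a subalgebra $\h\subset U^+$ with $\dim U/(U\cap\h)\le2k$. The subgroup $H=\exp\h$ is algebraic, is defined over $F$, and has dimension at most $n+k$. By \eqref{eq:leaf}, the image of $X$ in $\UT_N/H$ has dimension at most $4k$.

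These statements descend to almost all terms of the sequence, with subgroups and quotients of uniformly bounded complexity. For those terms, $A$ is covered by $O(p^{4k})$ left cosets of a subgroup of size $O(p^{n+k})$. By the Lang--Weil estimates, $|A|$ is comparable to $p^n$. Outside a proper closed subset of $X\times X$, the fibres of multiplication have dimension $n-k$, so $|A^2|\gg p^{n+k}$. Hence $p^k\ll K$. Thus $A$ is covered by $O(K^4)$ left cosets of a subgroup of size $O(K|A|)$, with constants uniform along the ultrafilter. This is a contradiction.
\end{proof}

\section{Applications to non-soluble groups}\label{sec:general}

Solubility entered the proof of Theorem \ref{thm:sol} only through Proposition \ref{prop:sol}. In an arbitrary Lie algebra we have the following weaker substitute. Its proof uses the familiar device of discarding bilinear forms of low rank.

\begin{prop}\label{prop:general}
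Let $W$ be a finite-dimensional subspace of a Lie algebra $L$ over any field, and put $j=\dim W^+/W$. Then there is a subalgebra $H\subset W^+$ with $\dim W/(W\cap H)\le4j^2$.
\end{prop}

\begin{proof}
For a subspace $U\le W$, let $N(U)\subset W^+$ be the span of $W$ and $[U,W]$. Choose $U$ to minimise
\[
\dim W/U+(2j+1)\dim N(U)/W,
\]
and put $N=N(U)$. Comparing with $U=W$ gives $\dim W/U\le(2j+1)j$.

If $\chi$ is a non-zero functional on $N/W$, then the form $\chi([u',w])$ on $U\times W$ has rank greater than $2j$. Indeed, otherwise replacing $U$ by the left kernel of this form would decrease the quantity being minimised.

We claim that $[U,N]\subset W^+$. Let $u\in U$, let $\psi\in L^*$ vanish on $W^+$, and consider the functional $\chi=\psi([u,\cdot])$ on $N/W$. The conditions $[u,u']\in W$ and $[u,w]\in W$ define subspaces of codimension at most $j$ in $U$ and in $W$, respectively. For $u'$ and $w$ in these subspaces we have
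\[
[u,[u',w]]=[[u,u'],w]+[u',[u,w]]\in W^+.
\]
The form $\chi([u',w])$ therefore has rank at most $2j$, and so $\chi=0$. This proves the claim.

Let $t_1,\ldots,t_r$ be a basis of $N$ modulo $W$, and let $U'=\{u\in U:[u,t_i]\in N\text{ for all }i\}$. By the claim, $U'$ has codimension at most $r(j-r)\le j^2/4$ in $U$. By construction $[U',N]\subset N$. The Jacobi identity shows that $H=\{x\in N:[x,N]\subset N\}$ is a subalgebra. It contains $U'$, and $(2j+1)j+j^2/4\le4j^2$.
\end{proof}

\begin{corollary}
Let $G$ be any complex algebraic group, and let $X\subset G$ be an irreducible closed subvariety with $\dim XX\le\dim X+k$, where $k$ is an integer. Then there is a closed connected subgroup $H\subset\overline{X^{-1}XX^{-1}X}$ such that $|\dim H-\dim X|\le80k^2$ and the image of $X$ in $G/H$ has dimension at most $80k^2$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:general} we may apply Proposition \ref{prop:integrate} with $b=16k^2$. Then $4c+5k=64k^2+13k\le80k^2$.
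\end{proof}

\end{document}
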